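\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title{Quasi-invariant hypersurfaces, chains of curves and $p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F75, 32S65}
\keywords{Foliations, quasi-invariant divisors, $p$-curvature}

\begin{document}

\begin{abstract}
A theorem of Pereira and Spicer says that a codimension one foliation with infinitely many quasi-invariant hypersurfaces comes from a surface. Their argument uses a compactness assertion for which we know no proof. Granting that assertion, we give a much shorter proof of the theorem. Without it, we prove the theorem for every foliation that fails to be $p$-closed for almost all primes. We do not obtain the theorem unconditionally in full.
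\end{abstract}

\maketitle

\section{Introduction}
This note concerns a codimension one singular holomorphic foliation $\F$ on a complex projective manifold $X$. Following Pereira and Spicer \cite{PS}, call an irreducible hypersurface $H$ \emph{quasi-invariant} when it is not invariant and $\F_{|H}$ has only algebraic leaves. Say that $\F$ \emph{comes from a surface} when it is algebraically integrable, or is the pull-back of a foliation on a projective surface by a dominant rational map. The main theorem of \cite{PS} is the following statement.

\medskip
\noindent\textbf{(PS)} \emph{If $\F$ has infinitely many quasi-invariant hypersurfaces, then $\F$ comes from a surface.}
\medskip

Our aim was a simpler proof of (PS) at full strength, and \textbf{we fall short of it}. One step in \cite{PS} is asserted without an adequate proof, and we cannot supply one in general. We give a short proof of (PS) from that step. We also give an independent proof under an arithmetic hypothesis which is conjectured to hold for every foliation without a rational first integral.

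\subsection{Statement of the first result}
It suffices to prove (PS) for foliations with simple singularities on threefolds; see Section~\ref{S:prelim}. Let $Y$ be a finite union of quasi-invariant surfaces in a threefold, and let $L$ be a leaf, with its manifold topology. A \emph{chain} is a connected component of the curve $L\cap Y$. We say that $\F$ \emph{has finite chains} if, for every $Y$ and all but countably many $L$, every chain is compact.

\begin{THM}\label{THM:chains}
Let $\F$ be a codimension one foliation on a smooth projective threefold. If $\F$ has finite chains and infinitely many quasi-invariant surfaces, then $\F$ comes from a surface.
\end{THM}

In \cite{PS}, compactness of chains is asserted for all non-dicritical foliations, in the sentence after Proposition~4.4. It is needed there to apply Proposition~3.5 and Lemma~4.9. (We refer to the arXiv text.) If that sentence is granted, Theorem~\ref{THM:chains} gives (PS) in full. Two short lemmas then replace the flat divisors, the real first integrals, the study of closures of leaves and Hartshorne's algebraicity criterion.

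However, the reason given in \cite{PS} shows only that the \emph{irreducible} components of $L\cap Y$ are compact. A chain could have infinitely many of them. Section~\ref{S:remarks} shows that this is a real difficulty.

\subsection{A version without chains}
The second result makes no assumption on chains or singularities. Its terminology is recalled in Section~\ref{S:basic}.

\begin{THM}\label{THM:p}
Let $\F$ be a codimension one foliation on a projective manifold, with infinitely many quasi-invariant hypersurfaces. Then $\F$ comes from a surface, or $\F$ is $p$-closed for almost all primes.
\end{THM}

Ekedahl, Shepherd-Barron and Taylor \cite{ESBT} conjectured that a foliation which is $p$-closed for almost all primes is algebraically integrable. Thus (PS) follows from their conjecture. The conjecture is open, but recent preprints of Liu prove it in codimension one for foliations with a compact leaf \cite{Liu1} and for transversely affine foliations \cite{Liu2}. Combined with Theorem~\ref{THM:p}, they give (PS) for those two classes.

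\subsection{Earlier work}
The reduction to threefolds with simple singularities comes from \cite{PS}. So does the plan of moving a compact curve inside a leaf by means of a divisor with zero Chern class, which builds on \cite{Per06} and is sketched again in \cite{Per22}. Our change is to make that divisor principal by working over a finitely generated field. We learned this device from work on invariant hypersurfaces, see \cite{BMT}.

Theorem~\ref{THM:p} is a characteristic zero counterpart of \cite[Theorem~2]{PS}, whose proof adapts \cite{BN} and shows that the kernel of the $p$-curvature preserves the quasi-invariant hypersurfaces. The descent of that kernel under Frobenius, and the idea of lifting it to characteristic zero, are found in \cite{PT,LPT,MP}. Section~\ref{S:Jou} is Jouanolou's argument \cite{Jou}, in the form for higher degree differential forms due to Hrushovski, see \cite{FM}. No lemma of \cite{PS} is used below.

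\section{Foliations and their threefold models}\label{S:prelim}

\subsection{Conventions}
Let $n=\dim X$. There is nothing to prove for $n\le 2$, so assume $n\geq3$. Put $K=\C(X)$, and let $\omega$ be a rational $1$-form defining $\F$. Leaves are taken in $X-\sing(\F)$.

Scale $\omega$ to be regular and non-zero at the generic point of an irreducible hypersurface $H$. By the Darboux--Jouanolou theorem \cite{Jou}, $H$ is quasi-invariant exactly when
\begin{equation}\label{E:qi}
\omega_{|H}=\lambda\, dg\neq 0\qquad\text{for some }\lambda,g\in\C(H).
\end{equation}

We say that $\F$ is \emph{covered by curves} if the algebraic curves tangent to $\F$ are not all contained in a countable union of proper subvarieties. This property is birationally invariant.

\subsection{Reduction to dimension three}
We use the algebraic part of a foliation \cite[\S2.3]{LPT}. There are a dominant rational map $\phi:X\dashrightarrow W$ and a foliation $\G$ on $W$ such that $\F=\phi^*\G$, and no algebraic curve tangent to $\G$ passes through a very general point of $W$.

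Fix countably many quasi-invariant hypersurfaces $H_j$. Let $V$ be the intersection of $X$ with $n-3$ very general hyperplanes. By Bertini's theorem and \eqref{E:qi}, the $H_j\cap V$ are distinct irreducible surfaces, quasi-invariant by $\F_{|V}$.

\begin{lemma}\label{L:reduction}
If $\F_{|V}$ is covered by curves, then $\F$ comes from a surface.
\end{lemma}
\begin{proof}
It suffices to show $\dim W\le2$. Suppose $\dim W\geq3$. Since $V$ is very general, at a very general point $x\in V$ the map $\phi_{|V}$ is an immersion, and $\phi(x)$ lies on no algebraic curve tangent to $\G$. Hence $x$ lies on no algebraic curve of $V$ tangent to $\F$.
\end{proof}

\subsection{Reduction of singularities}
By Cano's theorem \cite{Cano}, finitely many blow-ups with smooth centers give a foliation on a smooth projective threefold \emph{simple singularities}. This means that at each singular point a local generator has, in formal coordinates, the form
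\[
\omega=x_1\cdots x_r\sum_{i=1}^r\beta_i\frac{dx_i}{x_i},\qquad 2\le r\le3,
\]
of one of two types. Call a list of complex numbers \emph{non-resonant} if no non-trivial combination of them with non-negative integer coefficients vanishes.
\begin{enumerate}
\item[(a)] The $\beta_i$ are non-resonant constants.
\item[(b)] For some $1\le k\le r$ and some positive integers $p_1,\dots,p_k$,
\[
\sum_{i=1}^r\beta_i\frac{dx_i}{x_i}=\sum_{i=1}^kp_i\frac{dx_i}{x_i}
+\psi(x_1^{p_1}\cdots x_k^{p_k})\sum_{i=2}^r\alpha_i\frac{dx_i}{x_i}.
\]
Here $\psi$ is a formal series with $\psi(0)=0$. If $k<r$, then $\psi\ne0$ and $\alpha_{k+1},\dots,\alpha_r$ are non-resonant.
\end{enumerate}
In both cases $\beta_1$ is a unit. Together with Lemma~\ref{L:reduction}, this reduces (PS) to threefolds with simple singularities. The next lemma is needed only for Theorem~\ref{THM:p}.

\begin{lemma}\label{L:compact}
Let $\F$ have simple singularities on a threefold, and let $H$ be a smooth quasi-invariant surface. Then, for uncountably many leaves $L$, the curve $L\cap H$ has a compact connected component.
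\end{lemma}
\begin{proof}
Take $g$ as in \eqref{E:qi}, and let $\nu:\widetilde H\to H$ be a sequence of blow-ups making $g$ a morphism to $\PP^1$. We claim that no irreducible curve $T\subset \widetilde H$ dominating $\PP^1$ is mapped to a point or into $\sing(\F)$.

Suppose $T$ is such a curve. At a general point $q\in T$, take coordinates $(s,u)$ with $s=g-g(q)$ and $T=\{u=0\}$. Use the normal form at $\nu(q)$. If $\nu(q)$ is a regular point, take $\omega=dx_1$, which is type (a) with $r=1$.

Pull the $x_i$ back to $\C[[s,u]]$. For $i\le r$ they are non-zero, since $\nu^*\omega\neq0$. Let $m_i$ be the order of $x_i$ in $u$. Some $m_i$ is positive. This is clear if $\nu(T)$ is a point, and otherwise the coefficient $\beta_1x_2\cdots x_r$ of $dx_1$ vanishes along $T$.

Since $\nu^*\omega$ is proportional to $ds$, we have $\sum\beta_i\,u\,\partial_ux_i/x_i=0$. Setting $u=0$ gives
\[
\sum_i m_i\,\beta_i(s,0)=0.
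\]
In type (a) this contradicts non-resonance. In type (b), if $m_i>0$ for some $i\le k$, the sum equals $\sum_{i\le k}m_ip_i>0$. Otherwise it equals the non-zero series $\psi(x_1^{p_1}\cdots x_k^{p_k})_{|u=0}$ times $\sum_{i>k}m_i\alpha_i\ne0$. The claim follows.

So a connected component $C$ of a general fiber of $g$ is a smooth compact curve in $H-\sing(\F)$, along which $g$ is a submersion. It lies in a leaf $L$. Near a point of $C$, a local first integral of $\F$ restricts on $H$ to a non-constant function of $g$. Hence $C$ is open in $L\cap H$, and is a connected component of it. A leaf contains only countably many such components, so uncountably many leaves occur.
\end{proof}

\section{Proof of Theorem~\ref{THM:chains}}
In this section $X$ is a threefold.

\subsection{A principal divisor}
We use the following consequence of the theorems of N\'eron--Severi and Mordell--Weil--N\'eron \cite{Lang}. The Picard group of a smooth projective variety over a finitely generated extension of $\mathbb Q$ is finitely generated.

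\begin{lemma}\label{L:principal}
Suppose $\F$ has infinitely many quasi-invariant surfaces. Then $\F$ is covered by curves, or there is a non-constant $f\in K$ all of whose zeros and poles are quasi-invariant.
\end{lemma}
\begin{proof}
Each quasi-invariant surface is swept out by algebraic curves tangent to $\F$. If there are uncountably many such surfaces, $\F$ is therefore covered by curves.

Suppose there are countably many. Let $k\subset\C$ be a finitely generated field over which $X$ and $\omega$ are defined. By \eqref{E:qi}, the group $\Aut(\C/k)$ permutes the quasi-invariant surfaces. Their orbits are countable, so each surface is defined over $\bar k$ and has a finite orbit. The sums over the orbits are infinitely many divisors on $X_k$, no two with a common component. As $\Pic(X_k)$ is finitely generated, a non-trivial integral combination of them is principal.
\end{proof}

\subsection{Moving a compact chain}

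\begin{lemma}\label{L:move}
Let $f\in K$ be non-constant, and let $Y$ be the support of $\dv(f)$. Suppose that, for uncountably many leaves $L$, the set $L\cap Y$ has a compact connected component. Then $\F$ is covered by curves.
\end{lemma}
\begin{proof}
Fix a countable family of hypersurfaces that includes $Y$. We must find an algebraic curve tangent to $\F$ through a point outside all of them.

Each hypersurface contains finitely many leaves. Only finitely many leaves contain a curve lying in both the zero and the polar divisor of $f$. Choose $L$ as in the statement and not among these countably many leaves. Then $f_{|L}$ is a meromorphic function whose divisor has support $L\cap Y$. Let $\Sigma$ be a compact connected component of $L\cap Y$. Replacing $f$ by $1/f$ if necessary, assume that $f_{|L}$ vanishes along some curve of $\Sigma$.

Take a relatively compact open neighborhood $\Omega$ of $\Sigma$ in $L$ with $\overline\Omega\cap Y=\Sigma$. Along $\partial\Omega$ the function $f$ is holomorphic, and $|f|\geq\varepsilon$ for some $\varepsilon>0$. The points $x\in\Omega-\Sigma$ with $|f(x)|<\varepsilon$ form a non-empty open subset of $L$. By Baire's theorem, one such $x$ avoids all the given hypersurfaces.

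The zero divisor of $f-f(x)$ on $L$ misses $\partial\Omega$, so its part in $\Omega$ is a compact curve through $x$. By the theorems of Remmert and Chow, its image in $X$ is algebraic.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:chains}}
By Lemma~\ref{L:reduction}, it suffices to show that $\F$ is covered by curves. By Lemma~\ref{L:principal}, we may assume that some non-zero principal divisor has a support $Y$ made of quasi-invariant surfaces. Since $Y$ is not invariant, it meets uncountably many leaves. Chains are finite, so Lemma~\ref{L:move} applies. \qed

\subsection{Remarks on the finiteness of chains}\label{S:remarks}
The first example shows that compactness of chains cannot be deduced from the structure of $\F$ near $Y$.

\begin{example}
Let $Z\to\Delta$ be an elliptic fibration over a disc whose only singular fiber, over $0$, is a cycle of two rational curves. Then $\pi_1(Z)=\mathbb Z$. In the universal cover $\widetilde Z$, the central fiber is an infinite string of rational curves, and the other fibers are copies of $\C^*$.

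Let $\mathbb Z$ act on $\PP^1$ by $z\mapsto2z$. Give $M=(\widetilde Z\times\PP^1)/\mathbb Z$ the smooth foliation $dz=0$, and let $f:M\to\Delta$ be the projection. The principal divisor $f^{-1}(0)$ consists of two quasi-invariant copies of $\PP^1\times\PP^1$. Every leaf with $z\neq0,\infty$ is a copy of $\widetilde Z$. It meets $f^{-1}(0)$ in a single non-compact chain, and the other level curves of $f$ on it are not compact either.
\end{example}

The threefold $M$ is not compact, so it does not contradict (PS) or the assertion in \cite{PS}. It shows that a proof of that assertion needs a global argument. The second example indicates how much such an argument must contain.

\begin{example}
Let $Z$ be a smooth projective surface and $\rho:\pi_1(Z)\to\mathrm{PGL}_2(\C)$ a representation. Let $\pi:X\to Z$ be the associated flat $\PP^1$-bundle, with its smooth horizontal foliation. Take a connected curve $\Gamma\subset Z$ such that $\rho$ has finite image on the normalization of each irreducible component. Then the components of $Y=\pi^{-1}(\Gamma)$ are quasi-invariant.

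All but countably many leaves are copies of the covering of $Z$ defined by $\ker\rho$. The chains in these leaves are compact if and only if $\rho(\pi_1(\Gamma))$ is finite.
\end{example}

This finiteness is true, but the proofs we know use harmonic maps and non-abelian Hodge theory \cite{LR,EKPR}. It is a linear case of the problem of infinite chains, which goes back to Nori \cite{Nori} and is an obstacle to Shafarevich's conjecture on holomorphic convexity. A counterexample to that conjecture for surfaces has recently been announced \cite{OAI}.

\section{Proof of Theorem~\ref{THM:p}}
Now $n\ge3$ is arbitrary.

\subsection{Basic concepts}\label{S:basic}
Define $X$ and $\omega$ over a finitely generated ring $R\subset\C$. Take $R$ large enough that reduction modulo each maximal ideal gives a foliation on a smooth, geometrically irreducible variety. A reduction, of characteristic $p$, is \emph{$p$-closed} if $\omega(w)=0$ implies $\omega(w^p)=0$ for all rational vector fields $w$. The foliation $\F$ is \emph{$p$-closed for almost all primes} if $R$ can be chosen so that all its reductions are $p$-closed.

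We use the standard fact that the $p$-curvature $w\mapsto\omega(w^p)$ is $p$-linear on the vector fields tangent to the foliation.

\subsection{A second $1$-form}
Choose a transcendence basis $x_1,\dots,x_n$ of $K$, with dual derivations $\partial_i$, and scale $\omega$ so that
\[
\omega=dx_n-\sum_{i<n}a_i\,dx_i.
\]
The vector fields $v_i=\partial_i+a_i\partial_n$, for $i<n$, span the tangent space of $\F$. They commute, because $[v_i,v_j]$ is both tangent to $\F$ and a multiple of $\partial_n$.

Choose a very ample effective divisor $D$ such that the $x_i$, $a_i$ and $\partial_i$ are regular on $U=X-D$. Choose an integer $c\geq 1$ such that $x_n\in H^0(X,cD)$ and each $v_i$ is a section of $T_X((c-1)D)$. Then $v_i$ maps $H^0(X,mD)$ into $H^0(X,(m+c)D)$ for all $m\geq0$. Degrees of divisors are computed with respect to $D$. Put $N=2c\deg D$, and consider the finite-dimensional space
\[
\mathcal V=\Big\{\sum_{i<n}P_i\,dx_i\ :\ P_i\in H^0(X,ND)\Big\}.
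\]
Note that $\omega\wedge\eta\neq0$ for every non-zero $\eta\in\mathcal V$.

\begin{proposition}\label{P:eta}
Suppose $\F$ fails to be $p$-closed for almost all primes. Then there is a non-zero $\eta\in\mathcal V$ such that $(\omega\wedge\eta)_{|H}=0$ for every quasi-invariant $H$ meeting $U$.
\end{proposition}
\begin{proof}
Suppose not. As $\dim\mathcal V<\infty$, there are finitely many quasi-invariant $H_1,\dots,H_l$ meeting $U$ for which the linear map
\[
\Phi:\eta\longmapsto\big((\omega\wedge\eta)_{|H_j}\big)_{j\le l}
\]
is injective on $\mathcal V$. Its injectivity is witnessed by a non-zero determinant of values at finitely many points.

Choose $R$ so that all these data are defined over $R$ and keep their properties in every reduction. In particular, a basis of $\mathcal V$ reduces to a basis, $\Phi$ stays injective, and each $H_j$ stays geometrically integral, meets $U$, and satisfies \eqref{E:qi} with a function $g_j$. By hypothesis, some reduction is not $p$-closed. We work with it over $\overline{\mathbb F}_p$ and construct a non-zero element of $\ker\Phi$.

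\smallskip
\emph{The $p$-curvature.} The derivation $v_i^p$ kills $x_1,\dots,x_{n-1}$. Hence
\[
v_i^p=b_i\,\partial_n,\qquad b_i=v_i^p(x_n)\in H^0(X,2cpD).
\]
Some $b_i$ is non-zero, say $b_1$. The derivations $v_k$ and $v_i^p$ all commute, which gives
\begin{equation}\label{E:comm}
v_k(b_i)=b_i\,\partial_n(a_k),\qquad b_1\partial_n(b_i)=b_i\,\partial_n(b_1).
\end{equation}
So $b_i/b_1$ is killed by every $v_k$ and by $\partial_n$. It is therefore a $p$-th power, and we write $b_i=u_i^pb_1$.

The order of $b_1$ along $H_j$ is divisible by $p$. Indeed, some $v_k$ is not tangent to $H_j$. If the order were prime to $p$, then $v_k(b_1)/b_1$ would have a pole along $H_j$, contrary to \eqref{E:comm}.

\smallskip
\emph{A form of bounded degree.} Put
\[
E=\Big\lfloor\tfrac1p\dv(b_1)\Big\rfloor+2cD .
\]
From $\dv(b_i)+2cpD\geq0$ we get $\dv(u_i)+E\geq0$ whenever $u_i\neq0$. Taking $i=1$ shows that $E$ is effective. Moreover $\deg E\le N$.

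Let $\sigma:X\to\PP^n$ be a finite linear projection. Then $E\le\sigma^*\sigma_*E$, so $E$ is contained in a member of $|ND|$. In other words, there is a non-zero function $P$ with $\dv(P)+ND\geq E$. It follows that
\[
\eta=P\sum_{i<n}u_i\,dx_i
\]
is a non-zero element of $\mathcal V$. Since $p$ divides $\ord_{H_j}(b_1)$, the function $P^p/b_1$ is regular along each $H_j$.

\smallskip
\emph{Restriction to $H_j$.} Let $w=\sum t_iv_i$ be regular along $H_j$ and tangent to it. By \eqref{E:qi}, the restriction of $w$ kills $g_j$. Then so does the restriction of $w^p$, and hence $\omega(w^p)$ vanishes on $H_j$. By $p$-linearity, $\omega(w^p)=\sum t_i^pb_i$, so
\[
\eta(w)^p=P^p\Big(\sum t_iu_i\Big)^p=\frac{P^p}{b_1}\,\omega(w^p).
\]
Thus $\eta(w)$ vanishes on $H_j$. The restrictions of such $w$ span the kernel of $\omega_{|H_j}$, so $(\omega\wedge\eta)_{|H_j}=0$. Hence $\Phi(\eta)=0$, a contradiction.
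\end{proof}

\subsection{Jouanolou's argument}\label{S:Jou}

\begin{proposition}\label{P:pencil}
Suppose that $\F$ has infinitely many quasi-invariant hypersurfaces, and that $\eta$ satisfies the conclusion of Proposition~\ref{P:eta}. Then $\F$ comes from a surface, or some non-constant $f\in K$ is constant on each of infinitely many quasi-invariant hypersurfaces.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the space of closed logarithmic $1$-forms on $X$ whose poles are quasi-invariant hypersurfaces meeting $U$. By Hodge theory, every $\C$-divisor with zero Chern class is the residue of a closed logarithmic form. So $\Lambda$ has infinite dimension.

Put $\theta=\omega\wedge\eta$, a section of $\Omega^2_X(mD)$ for some $m$. If $h$ is a local equation of a quasi-invariant $H$ meeting $U$, then $\theta_{|H}=0$ means that $\theta\wedge dh/h$ is regular along $H$. Therefore $\xi\mapsto\theta\wedge\xi$ maps $\Lambda$ to the finite-dimensional space $H^0(X,\Omega_X^3(mD))$. Its kernel $\Lambda_0$ has infinite dimension, so infinitely many hypersurfaces occur as poles of elements of $\Lambda_0$. Also $\Lambda_0\subset K\omega+K\eta$.

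Consider the field
\[
K_0=\{\gamma\in K:\ d\gamma\in K\omega+K\eta\},
\]
which has transcendence degree at most two. Choose a basis $(\xi_i)$ of the $K$-span of $\Lambda_0$ consisting of elements of $\Lambda_0$. If $\xi=\sum\gamma_i\xi_i$ lies in $\Lambda_0$, then $\sum d\gamma_i\wedge\xi_i=0$. So each $d\gamma_i$ is in the span of the $\xi_i$, and $\gamma_i\in K_0$. A pole of $\xi$ is a pole of some $\xi_i$ or of some $\gamma_i$. Hence infinitely many quasi-invariant hypersurfaces are poles of elements of $K_0$.

Suppose $K_0$ has transcendence degree one, and take a non-constant $f\in K_0$. The valuation along each of these hypersurfaces is non-trivial on $K_0$, and so on $\C(f)$. Thus $f$ is constant on each of them.

Suppose $K_0$ has transcendence degree two. After scaling, $\omega=df_1+\gamma\,df_2$ with $f_1,f_2\in K_0$ algebraically independent and $\gamma\in K$. Integrability gives $df_1\wedge d\gamma\wedge df_2=0$, so $\gamma\in K_0$. Then $\omega$ is pulled back from a surface with function field $K_0$.
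\end{proof}

\subsection{Proof of Theorem~\ref{THM:p}}
Suppose $\F$ fails to be $p$-closed for almost all primes. By Propositions~\ref{P:eta} and~\ref{P:pencil}, we may assume that infinitely many fibers of a rational function $f$ have a quasi-invariant component. Restrict to a very general threefold $V$, blow up to make $f$ a morphism to $\PP^1$, and then apply Cano's theorem.

Only finitely many fibers of $f$ are singular. So some smooth fiber $f^{-1}(t)$, with $t\ne\infty$, has a quasi-invariant component $H$. This $H$ is smooth, and it is a connected component of the support of $\dv(f-t)$. By Lemma~\ref{L:compact}, the function $f-t$ satisfies the hypothesis of Lemma~\ref{L:move}. Hence $\F_{|V}$ is covered by curves, and Lemma~\ref{L:reduction} concludes the proof. \qed

\subsection{The remaining case}
If (PS) fails, then it fails for a foliation with simple singularities on a threefold. By Theorems~\ref{THM:chains} and~\ref{THM:p}, that foliation has non-compact chains in uncountably many leaves, and it is a counterexample to the conjecture of \cite{ESBT}. We have not been able to exclude this case.

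\end{document}
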